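\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}

\title[Classification of optimal discrete Hardy weights]
{Classification of optimal discrete Hardy weights in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A12, 26D15, 31C20, 47B39}
\keywords{Discrete Hardy inequality, optimal weight, Green function,
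fractional Laplacian, transition dimension}

\begin{document}

\begin{abstract}
A Hardy weight on $\Z^d$ is critical if it cannot be increased at any
vertex, and optimal if in addition its ground state has infinite weighted
norm. Earlier work constructed particular weights of this kind. We find all
of them for the Laplacian in dimensions three and four, and for
$(-\Delta)^s$ whenever $0<d-2s<3$. Criticality is decided by an explicit
radial integral, and this test fails whenever $d-2s\ge3$. The classification
is part of a two-sided formula for the Green function of the Laplacian minus
an arbitrary Hardy weight, with constants independent of the weight. We also
determine the graphs on which this formula holds. Among graphs whose Green
function vanishes at infinity, they are exactly those on which it is
comparable to $\varrho^{-\alpha}$ for some metric $\varrho$ and some
$\alpha<3$.
\end{abstract}

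\maketitle

\section{Introduction}

This paper concerns the Hardy inequalities on $\Z^d$ that admit no
improvement. Let $d\ge3$. A function $W:\Z^d\to[0,\infty)$ is a \emph{Hardy
weight} if
\begin{equation}\label{eq:hardy}
 \sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^2
 \ge\sum_{x\in\Z^d}W(x)|u(x)|^2
\end{equation}
for all finitely supported $u$. It is \emph{critical} if no other Hardy
weight lies above it. In that case $-\Delta h=Wh$ has a positive solution
$h$, unique up to a constant factor, called the ground state. A critical
weight is \emph{optimal} if $\sum Wh^2=\infty$.

For weights of the form $\lambda|x|^{-2}$ and functions vanishing at the
origin, Alpay \cite{Alpay3,Alpay} and Lizama \cite{Lizama} showed that the
continuum value $\lambda=(d-2)^2/4$ is admissible exactly when $d\le8$.
These sharp inequalities have strictly positive remainders, so their weights
are not critical. The problem of finding weights that are as large as
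possible goes back to Agmon \cite{Agmon}. Devyver, Fraas and Pinchover
\cite{DFP} constructed optimal weights of the form $-\Delta\sqrt f/\sqrt f$
from suitable superharmonic functions $f$, and Keller, Pinchover and
Pogorzelski \cite{KPP18} carried this construction to graphs. Further optimal
weights, also for fractional Laplacians, are obtained in
\cite{KN,HKP1,HKP2,DKP}. All of these results give sufficient conditions. For
Sturm--Liouville operators, reduction of order gives a necessary and
sufficient one \cite[Proposition~3.1]{PV}. We know of no comparable
description of all optimal weights in higher dimensions.

We give such a description for $d=3,4$. Let $G$ be the Green operator of
$\Z^d$, and put $\alpha=d-2$. The critical weights are exactly the quotients
\[
 W=\frac{m}{Gm},\qquad m\ge0,\quad 0<Gm<\infty,
\]
for which
\begin{equation}\label{eq:test}
 \int_1^\infty\Bigl(\sum_{z}\frac{m(z)}{(r+|z|)^{\alpha}}\Bigr)^{-2}
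 \frac{\dd r}{r^{\alpha+1}}=\infty .
\end{equation}
The optimal weights are those for which also
\begin{equation}\label{eq:energy}
 \sum_{x,y}\frac{m(x)m(y)}{(1+|x-y|)^{\alpha}}=\infty .
\end{equation}
No symmetry, regularity or decay is assumed of $W$. In particular, $m$ can
be redistributed at will inside each dyadic shell without affecting
criticality. This is false in every dimension $d\ge5$. For $(-\Delta)^s$ the
same statements hold with $\alpha=d-2s$, and the transition is at
$\alpha=3$. Thus the classification covers every transient fractional
Laplacian on $\Z$, $\Z^2$ and $\Z^3$.

The main result is a quantitative form of this test. If $h=c+Gm$ and
$W=m/h$, then the Green function $G_W$ of $-\Delta-W$ satisfies
\begin{equation}\label{eq:green}
 G_W(x,y)\asymp h(x)h(y)\int_0^{G(x,y)}\frac{\dd t}{h_t(x)^2},
\end{equation}
where
\begin{equation}\label{eq:ht}
 h_t(x)=c+\sum_z\min\{t,G(x,z)\}\,m(z).
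\end{equation}
The constants do not depend on $W$. Formula \eqref{eq:green} makes sense on
any transient graph. When $G$ vanishes at infinity, we prove that it holds
if and only if $G^{-1/\alpha}$ is comparable to a metric for some
$\alpha<3$. This identifies the geometric reason for the transition.

The closest earlier estimates for general potentials are those of Frazier,
Nazarov and Verbitsky \cite{FNV}; see also Grigor'yan and Hansen \cite{GH}.
When $1/G$ is a quasi-metric, they bound $G_W$ above and below by
$G\exp(C\,GWG/G)$. The constants $C$ in the two exponents differ, and the
upper bound requires $(1+\varepsilon)W$ to be a Hardy weight. In
\eqref{eq:green} the two bounds match, up to and including the critical
coupling. The formula also resembles the estimate of Fabes, Jerison and Kenig
\cite{FJK} for Muckenhoupt weights. For the Laplacian in dimension three,
$h^2$ is such a weight, so that case is close to their theory. In dimension
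four the Muckenhoupt condition already fails for $h=G(\cdot,0)$.

Section~\ref{sec:main} contains the precise statements.
Section~\ref{sec:edge} gives an edge decomposition for the Green kernel and
constructs cutoff functions. Sections~\ref{sec:radial} and \ref{sec:local}
prove the radial and local estimates behind \eqref{eq:green}.
Section~\ref{sec:three} treats the obstruction at exponent three, and
Section~\ref{sec:proof} assembles the proofs.

\section{Main results}\label{sec:main}

Let $X$ be countably infinite, and let $b:X\times X\to[0,\infty)$ be
symmetric with $\sum_yb(x,y)<\infty$ for each $x$. Put
\[
 Lu(x)=\sum_yb(x,y)\bigl(u(x)-u(y)\bigr),\qquad
 \E(u)=\frac12\sum_{x,y}b(x,y)|u(x)-u(y)|^2 .
\]
We assume throughout that this graph is connected and transient, and that
its Green function $G(x,\cdot)$ vanishes at infinity. The kernel $G$ is
symmetric and positive definite, and $0<G(x,y)\le G(x,x)$. Hardy, critical
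and optimal weights are defined as above, with $\E(u)$ on the left of
\eqref{eq:hardy}. We write $\langle f,g\rangle=\sum fg$ and
$m(F)=\sum_{z\in F}m(z)$.

A \emph{charge} is a function $m\ge0$ with $Gm<\infty$. A function $h>0$ is
\emph{admissible} if $h=c+Gm$ for a constant $c\ge0$ and a charge $m$. Then
$Lh=m$. For $W\ge0$, set
\[
 G_W=\sum_{j\ge0}(GW)^jG .
\]
We use three facts of criticality theory \cite{KPP20}. If $h>0$ and
$Lh\ge0$, then $Lh/h$ is a Hardy weight. A Hardy weight $W$ is critical if
and only if $G_W\equiv\infty$; otherwise $G_W$ is finite everywhere and is
the minimal Green function of $L-W$. A critical weight has a ground state,
unique up to a constant factor.

For $0<s\le1$ and $d>2s$, the operator $(-\Delta)^s$ on $\Z^d$ is of this
type, and
\begin{equation}\label{eq:riesz}
 G(x,y)\sim c_{d,s}|x-y|^{2s-d},\qquad |x-y|\to\infty,
\end{equation}
with $c_{d,s}>0$; see \cite[Theorem~A.1]{HKP1}.

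\begin{theorem}[Classification]\label{thm:class}
Let $L=(-\Delta)^s$ on $\Z^d$, where $0<s\le1$ and $\alpha=d-2s>0$.
\begin{enumerate}
\item[(i)] If $\alpha<3$, the critical Hardy weights are exactly the
functions $m/Gm$, where $m$ is a nonzero charge satisfying \eqref{eq:test}.
Such a weight determines $m$ up to a constant factor. It is optimal if and
only if \eqref{eq:energy} holds.
\item[(ii)] If $\alpha\ge3$, every critical weight is still of this form.
However, there are two charges satisfying \eqref{eq:test}, with equal mass
on every shell $\{2^k\le|z|<2^{k+1}\}$, of which exactly one gives a
critical weight.
\end{enumerate}
\end{theorem}

For example, let $\alpha<3$ and suppose that
$m(\{|z|\le r\})\asymp r^{\alpha/2}(\log r)^\beta$ for large $r$. However
the charge is placed, $m/Gm$ is critical exactly when $\beta\le1/2$, and it
is optimal when $|\beta|\le1/2$.

\begin{theorem}[Green function of a Hardy weight]\label{thm:green}
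For a graph as above, the following are equivalent.
\begin{enumerate}
\item[(a)] There are a metric $\varrho$ on $X$ and $\alpha\in(0,3)$ such
that $G(x,y)\asymp\varrho(x,y)^{-\alpha}$ for $x\ne y$.
\item[(b)] Estimate \eqref{eq:green} holds for all admissible $h=c+Gm$, with
$W=m/h$, and all $x,y\in X$. The constants are independent of $h,x,y$, and
the two sides are infinite simultaneously.
\item[(c)] There is $C_*$ such that $G_W(x,y)\le C_*h(x)h(y)G(x,y)$ for all
$x,y$ whenever $m$ is a finitely supported charge, $h=1+Gm$ and $W=m/h$.
\end{enumerate}
The constants in \textup{(b)} depend only on $\alpha$ and the constants in
\textup{(a)}.
\end{theorem}

Condition (a) involves no assumption on volume growth, and the graph need
not be locally finite.

\begin{corollary}\label{cor:graphs}
Fix $o\in X$. Under \textup{(a)}, the critical Hardy weights are exactly the
functions $m/h$, where $m$ is a nonzero charge, $h=Gm$, and
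\begin{equation}\label{eq:test-general}
 \int_0^1\frac{\dd t}{h_t(o)^2}=\infty .
\end{equation}
On a transient, locally finite, vertex-transitive graph with unit edge
weights, this description is valid if and only if the graph has polynomial
growth of degree three or four.
\end{corollary}

For the weights produced by the supersolution construction, the test is
valid in every dimension.

\begin{theorem}[Supersolution construction]\label{thm:super}
Let $L=(-\Delta)^s$ on $\Z^d$, where $0<s\le1$ and $\alpha=d-2s>0$. Let
$f>0$ satisfy $Lf\ge0$. Then $L\sqrt f/\sqrt f$ is an optimal Hardy weight
if
\begin{equation}\label{eq:test-f}
 \int_1^\infty\frac{\dd r}{r^{\alpha+1}\min_{|x|\le r}f(x)}=\infty,
\end{equation}
and it is not critical otherwise.
\end{theorem}

Hake, Keller and Pogorzelski \cite[Theorem~1]{HKP2} prove optimality on
general graphs when $f$ is the potential of a summable charge, and they
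observe that this hypothesis is not necessary. On $\Z^d$ it corresponds to
$\min_{|x|\le r}f\asymp r^{-\alpha}$.

\begin{remark}[Every Hardy weight is covered]
For $(-\Delta)^s$ on $\Z^d$, every Hardy weight $W$ equals $Lh/h$ for some
admissible $h$. To see this, put $W_n=(1-1/n)W\mathbf 1_{\{|x|\le n\}}$. Then
$\|W_n^{1/2}GW_n^{1/2}\|<1$, so $\sum_j(GW_n)^j1$ converges. A multiple
$h_n$ of this sum satisfies $h_n(0)=1$ and $h_n=c_n+G(W_nh_n)$. Regard
$c_n\delta_\infty+G(0,\cdot)W_nh_n$ as a probability measure on
$\Z^d\cup\{\infty\}$, and pass to a weakly convergent subsequence. By
\eqref{eq:riesz}, $G(x,z)/G(0,z)\to1$ as $z\to\infty$. Hence $h_n$ converges
pointwise to a function $h=c+G(Wh)$ with $h(0)=1$.
\end{remark}

\subsection{Main steps of the proof}

We transfer the problem to the complete graph on the support of $m$, with
conductances $G(x,y)m(x)m(y)$. This network dominates a radial one, which is
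solved by reduction of order. For the opposite comparison we must control
the short edges. We do so with cutoffs that vary only at radii where the
charge is not concentrated. Edges of relative length $2^{-j}$ then cost
$2^{-j(3-\alpha)}$, which is summable precisely for $\alpha<3$. This gives
\eqref{eq:green} on the diagonal. Two further cutoffs of the same kind
compare a positive solution with its truncated potential, and this gives the
estimate off the diagonal.

For the converse we place charges along chains of vertices. If (a) fails,
some chains conduct much better than the direct edge between their
endpoints, and this contradicts (c).

\section{Edge decomposition of the Green kernel}\label{sec:edge}

Let $h=c+Gm$ be admissible and $W=m/h$. For finitely supported
$\phi:X\to\R$, define
\begin{align}
 \NN(\phi)&=\sum_xm(x)h(x)\phi(x)^2-\langle m\phi,G(m\phi)\rangle
 \label{eq:N1}\\
 &=c\sum_xm(x)\phi(x)^2
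 +\frac12\sum_{x,y}G(x,y)m(x)m(y)\bigl(\phi(x)-\phi(y)\bigr)^2.
 \label{eq:N2}
\end{align}
The second line follows by inserting $h=c+Gm$ in the first.

\begin{lemma}[Variational formula]\label{lem:var}
For every $k:X\to[0,\infty)$,
\[
 \sum_{j\ge0}\langle k,W(GW)^jk\rangle
 =\sup_\phi\bigl\{2\langle k,m\phi\rangle-\NN(\phi)\bigr\}.
\]
This remains true if $G$ is replaced throughout by any symmetric kernel with
positive entries.
\end{lemma}

\begin{proof}
Restrict to a finite subset $F$ of the support of $m$, and put
$T=W^{1/2}GW^{1/2}$, $f=W^{1/2}k$ and $\psi=W^{-1/2}m\phi$ on $F$. The
expression in braces is $2\langle f,\psi\rangle-\langle\psi,(1-T)\psi\rangle$,
and $T\le1$ by \eqref{eq:N2}. Since $T$ has positive entries, $\|T\|$ is an
eigenvalue with a positive eigenvector. If $\|T\|<1$, the supremum and
$\sum_j\langle f,T^jf\rangle$ both equal $\langle f,(1-T)^{-1}f\rangle$. If
$\|T\|=1$, both are infinite unless $f=0$, in which case both vanish. Now
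let $F$ increase to the support of $m$.
\end{proof}

From here until the end of Section~\ref{sec:local}, we assume that
\begin{equation}\label{eq:rho}
 A^{-1}\rho(x,y)^{-\alpha}\le G(x,y)\le A\rho(x,y)^{-\alpha}
 \qquad\text{for all }x,y\in X,
\end{equation}
where $\alpha>0$ and $\rho:X\times X\to(0,\infty)$ is symmetric and satisfies
the triangle inequality. In particular, $\rho(x,x)\le2\rho(x,y)$. On $\Z^d$
we take $\rho(x,y)=1+|x-y|$. Under condition (a) we take
\[
 \rho(x,y)=\varrho(x,y)+G(x,x)^{-1/\alpha}+G(y,y)^{-1/\alpha},
\]
which satisfies \eqref{eq:rho} because $G(x,y)\le G(x,x)$. The balls
$B(o,r)=\{z:\rho(o,z)<r\}$ are finite. Unless stated otherwise, implicit
constants depend only on $A$ and $\alpha$.

For an admissible function $u=c+Gn$, put
\[
 a_u(o,r)=c+\sum_zn(z)\max\{r,\rho(o,z)\}^{-\alpha}.
\]
As functions of $r$, $a_u$ is nonincreasing and $r^\alpha a_u$ is
nondecreasing. Thus $a_u(o,r)\asymp a_u(o,2r)$. The definition and the
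triangle inequality also give
\begin{gather}
 n(B(o,r))\le r^\alpha a_u(o,r),\qquad
 a_u(o,r)\asymp u_t(o)\quad\text{for }t=r^{-\alpha},\label{eq:a1}\\
 a_u(o,r)\asymp a_u(x,r)\quad\text{if }\rho(o,x)\le r,\label{eq:a2}\\
 a_u(o,r)\asymp u(o)\quad\text{if }r\le32\rho(o,o).\label{eq:a3}
\end{gather}
Here $u_t$ is defined as in \eqref{eq:ht}.

\begin{lemma}\label{lem:riesz}
Every $h>0$ with $Lh\ge0$ is admissible.
\end{lemma}

\begin{proof}
By the Riesz decomposition, it suffices to show that a harmonic function
$u\ge0$ is constant. We may assume that $\inf u=0$. The function
$\min\{u,nG(\cdot,o)\}$ is superharmonic and lies below a potential, so it
equals $Gm_n$ for a charge $m_n$. It increases to $u$, and hence
$m_n\to Lu=0$ pointwise. Given $x$ and $y$, we have
$G(x,z)\le2^\alpha A^2G(y,z)$ for all but finitely many $z$. Therefore
$u(x)\le2^\alpha A^2u(y)$. Taking the infimum over $y$ gives $u=0$.
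\end{proof}

A \emph{cutoff at scale $r$} is a nonincreasing function
$\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,r]$, vanishes on
$[2r,\infty)$, and has Lipschitz constant at most $2/r$. Once a center $o$
is fixed, we write $\eta(x)$ for $\eta(\rho(o,x))$. The idea of adapting a
radial cutoff to a rough coefficient is used by Bella and Sch\"affner
\cite{BS} for nonuniformly elliptic equations. Here we select the radii with
a maximal function.

\begin{lemma}[Adapted cutoffs]\label{lem:cutoff}
Let $\alpha<3$, $o\in X$, $r>0$ and $B=B(o,8r)$. For every
$\mu:B\to[0,\infty)$ there is a cutoff $\eta$ at scale $r$ such that
\[
 \sum_{x,y\in B}G(x,y)\mu(x)\mu(y)\bigl(\eta(x)-\eta(y)\bigr)^2
 \lesssim r^{-\alpha}\mu(B)^2 .
\]
\end{lemma}

\begin{proof}
Assume that $M=\mu(B)>0$, and let $\nu$ be the image of $\mu$ under
$\rho(o,\cdot)$. Let $E$ be the set of points of $[r,2r]$ that lie in no open
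interval $J$ with $\nu(J)>4M|J|/r$. The weak type maximal inequality on the
line, whose constant is $2$, gives $|E|\ge r/2$. Define
\[
 \eta(\xi)=\frac{|E\cap[\xi,\infty)|}{|E|}.
\]

Fix $x\in B$, and put $\xi=\rho(o,x)$ and $\xi_y=\rho(o,y)$. Points with
$\xi_y=\xi$ do not contribute, and for the others
$G(x,y)\le A|\xi-\xi_y|^{-\alpha}$. Let $\ell=2^{-j}r$ with $j\ge0$, and
consider the points $y$ with $\ell/2\le|\xi-\xi_y|<\ell$. If
$(\xi-\ell,\xi+\ell)$ misses $E$, then $\eta(x)=\eta(y)$ for all of them.
Otherwise their total mass is at most $8M\ell/r$. Their contribution to
$\sum_yG(x,y)\mu(y)(\eta(x)-\eta(y))^2$ is therefore at most
\[
 A\Bigl(\frac\ell2\Bigr)^{-\alpha}\Bigl(\frac{2\ell}r\Bigr)^2\frac{8M\ell}r
 \lesssim2^{-j(3-\alpha)}r^{-\alpha}M .
\]
The points with $|\xi-\xi_y|\ge r$ contribute at most $Ar^{-\alpha}M$. Sum
over $j$, multiply by $\mu(x)$, and sum over $x$.
\end{proof}

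\section{The radial estimate}\label{sec:radial}

Fix $o\in X$ and an admissible $h=c+Gm$, and let $W=m/h$. Write
\[
 \|z\|=\rho(o,z),\qquad a(r)=a_h(o,r),\qquad
 k_r(z)=\max\{r,\|z\|\}^{-\alpha},
\]
and define
\[
 \Theta(r)=r^{-\alpha}+\sum_{j\ge0}\langle k_r,W(GW)^jk_r\rangle,\qquad
 I(r)=\int_r^\infty\frac{\alpha\dd\xi}{\xi^{\alpha+1}a(\xi)^2}.
\]

\begin{proposition}[Radial estimate]\label{prop:radial}
For every $\alpha>0$ and $r>0$,
\[
 \Theta(r)\lesssim a(r)^2I(r).
\]
Suppose that for every $R\ge r$ there is a cutoff $\eta_R$ at scale $R$ with
\begin{equation}\label{eq:C}
 \sum_{x,y\in B(o,8R)}G(x,y)m(x)m(y)\bigl(\eta_R(x)-\eta_R(y)\bigr)^2
 \le C_0R^\alpha a(R)^2 .
\end{equation}
Then also $\Theta(r)\gtrsim a(r)^2I(r)$, with a constant that may depend on
$C_0$.
\end{proposition}

For $\alpha<3$, Lemma~\ref{lem:cutoff} and \eqref{eq:a1} give \eqref{eq:C}
with $C_0$ depending only on $A$ and $\alpha$.

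\begin{proof}
Put $t_z=\|z\|^{-\alpha}$ and $\tau=r^{-\alpha}$, and introduce
\[
 G^0(x,y)=\min\{t_x,t_y\},\qquad
 P(t)=c+\sum_zm(z)\min\{t,t_z\}=a(t^{-1/\alpha}).
\]
Then $I(r)=\int_0^\tau P^{-2}\dd t$, and $-P''=\sum_zm(z)\delta_{t_z}$ on
$(0,\infty)$. Let $W^0(z)=m(z)/P(t_z)$, and let $\NN^0$ and $\Theta^0$ be
defined with $G^0$, $P(t_z)$ and $W^0$ in place of $G$, $h(z)$ and $W$.

\smallskip
\emph{Upper bound.} Since $\rho(x,y)\le2\max\{\|x\|,\|y\|\}$, we have
$G\gtrsim G^0$. Hence $\NN\gtrsim\NN^0$ by \eqref{eq:N2}, and
$\Theta\lesssim\Theta^0$ by Lemma~\ref{lem:var}. Assume that $I(r)<\infty$,
and set
\[
 Y(t)=P(\tau)P(t)\int_0^{\min\{t,\tau\}}P(t')^{-2}\dd t'.
\]
Differentiating twice gives
$-Y''=\delta_\tau+\sum_zW^0(z)Y(t_z)\delta_{t_z}$. A nonnegative concave
function on $(0,\infty)$ is at least the integral of $\min\{t,\cdot\}$
against its negative second derivative. Thus
\[
 Y(t)\ge\min\{t,\tau\}+\sum_z\min\{t,t_z\}W^0(z)Y(t_z).
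\]
Iteration at the points $t_z$ yields $Y(t_z)\ge\sum_j(G^0W^0)^jk_r(z)$.
Taking $t=\tau$, we obtain $\Theta^0(r)\le Y(\tau)=a(r)^2I(r)$.

\smallskip
\emph{Lower bound.} Put
\[
 r_j=2^jr,\qquad \omega_j=r_j^{-\alpha}a(r_j)^{-2},\qquad
 S_N=\sum_{j=0}^N\omega_j,\qquad \phi=\sum_{j=0}^N\omega_j\eta_{r_j}.
\]
Then $\lim S_N\asymp I(r)$. We first show that
\begin{equation}\label{eq:Nphi}
 \NN(\phi)\le C_1S_N .
\end{equation}
Let $\Phi(t)=\sum_{j\le N}\omega_j\eta_{r_j}(t^{-1/\alpha})$, so that
$\phi(z)=\Phi(t_z)$. Set
\[
 F=P\Phi,\qquad Q(t)=\sum_zm(z)\phi(z)\min\{t,t_z\},\qquad
 Z=\sum_zm(z)P(t_z)\phi(z)^2 .
\]
The function $\Phi$ vanishes near $0$, and $P$ and $\Phi$ are constant for
large $t$. Integration by parts on $(0,\infty)$ gives
\[
 \int F'^2=\int P^2\Phi'^2+Z,\qquad \int F'Q'=Z,\qquad
 \int Q'^2=\langle m\phi,G^0(m\phi)\rangle .
\]
Expanding $\int(F'-Q')^2\ge0$ and using \eqref{eq:N1}, we find
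\[
 \NN^0(\phi)\le\int P^2\Phi'^2
 \lesssim\sum_{j=0}^N\omega_j^2r_j^\alpha a(r_j)^2=S_N .
\]
Now split the pairs in \eqref{eq:N2}, assuming $\|x\|\le\|y\|$. If
$\|y\|\ge2\|x\|$, then $\rho(x,y)\ge\|y\|/2$ and $G(x,y)\lesssim G^0(x,y)$.
These pairs and the term containing $c$ are therefore bounded by a multiple
of $\NN^0(\phi)$. If $\|y\|<2\|x\|$, then $\eta_{r_j}(x)\ne\eta_{r_j}(y)$ for
at most two indices $j$, and for such $j$ both points lie in $B(o,4r_j)$. By
\eqref{eq:C}, these pairs contribute at most a multiple of
$\sum_{j\le N}\omega_j^2r_j^\alpha a(r_j)^2=S_N$. This proves
\eqref{eq:Nphi}.

Next, $\langle k_r,m\eta_{r_j}\rangle\ge a(r)-\theta_j$, where
\[
 \theta_j=c+\sum_{\|z\|>r_j}m(z)\|z\|^{-\alpha}.
\]
The nondecreasing sequence $q_j=r_j^\alpha a(r_j)$, $j\ge-1$, satisfies
$q_j-q_{j-1}\ge(1-2^{-\alpha})r_j^\alpha\theta_j$. Hence
\[
 \sum_{j\ge0}\omega_j\theta_j
 =\sum_{j\ge0}\frac{r_j^\alpha\theta_j}{q_j^2}
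 \lesssim\sum_{j\ge0}\Bigl(\frac1{q_{j-1}}-\frac1{q_j}\Bigr)
 \lesssim\frac1{r^\alpha a(r)} .
\]
It follows that
$\langle k_r,m\phi\rangle\ge a(r)S_N-C_2r^{-\alpha}/a(r)$. Using
$a(r)\phi/C_1$ as a test function in Lemma~\ref{lem:var}, we get
\[
 \Theta(r)\ge C_1^{-1}\bigl(a(r)^2S_N-2C_2r^{-\alpha}\bigr).
\]
Since also $\Theta(r)\ge r^{-\alpha}$, this gives
$a(r)^2S_N\lesssim\Theta(r)$. Let $N\to\infty$.
\end{proof}

For $r=\rho(o,o)$ we have $k_r\asymp G(o,\cdot)$ and
$r^{-\alpha}\asymp G(o,o)$. Comparing the two series term by term yields
\begin{equation}\label{eq:diag}
 G_W(o,o)\asymp\Theta(\rho(o,o)).
\end{equation}
Together with Proposition~\ref{prop:radial}, this proves the following.

\begin{corollary}\label{cor:test}
If $W$ is critical, then $I\equiv\infty$, and in particular $c=0$.
Conversely, if $I\equiv\infty$ and \eqref{eq:C} holds for all
$R\ge\rho(o,o)$, then $W$ is critical.
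\end{corollary}

\section{The local estimate}\label{sec:local}

A positive solution $u$ may be much larger than $a_u$ at a given vertex. We
show that the ratio is essentially the same for all solutions. The first
step, subtracting a constant from the kernel, is the classical Doeblin
splitting for Markov chains.

\begin{proposition}[Local estimate]\label{prop:local}
Let $\alpha<3$ and $W\ge0$. If $u_1,u_2$ are admissible and $Lu_i=Wu_i$ on
$B(y,R)$, then
\[
 \frac{u_1(y)}{a_{u_1}(y,R)}\asymp\frac{u_2(y)}{a_{u_2}(y,R)} .
\]
\end{proposition}

\begin{proof}
Write $R=32r$. If $r\le\rho(y,y)$, both sides are comparable to $1$ by
\eqref{eq:a3}. Assume that $r>\rho(y,y)$. On $B=B(y,R)$, consider the finite
matrix
\[
 K(x,z)=G(x,z)-\varepsilon,\qquad
 \varepsilon=\tfrac12A^{-1}(2R)^{-\alpha}.
\]
It satisfies $0<K\le G$. Unmarked sums in this proof run over $B$.

Let $u=c+Gn$ be either of the two solutions, and put $a=a_u(y,R)$. Then
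$n=Wu$ on $B$, and
\[
 u=e+KWu\quad\text{on }B,\qquad
 e(x)=c+\varepsilon n(B)+\sum_{z\notin B}G(x,z)n(z).
\]
By the triangle inequality,
\begin{equation}\label{eq:e}
 e\gtrsim a\quad\text{on }B,\qquad e\lesssim a\quad\text{on }B(y,8r).
\end{equation}
Since $KWu<u$, the spectral radius of $KW$ is less than one. Define
\[
 \sigma=\sum_{j\ge0}(WK)^j\delta_y,\qquad\text{so that}\qquad
 \sigma=\delta_y+WK\sigma .
\]
The function $\sigma$ does not depend on $u$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 u(y)\asymp a\,\sigma(B).
\end{equation}

We have $\sigma>0$ wherever $W>0$ in $B$. Hence $n=w\sigma$ on $B$ for some
$w\ge0$. The equations for $u$ and $\sigma$ give
\[
 n\,K\sigma-\sigma\,Kn=u(\sigma-\delta_y)-\sigma(u-e)
 =\sigma e-u(y)\delta_y .
\]
Multiply by a function $f$, sum over $B$, and symmetrize. The result is
\begin{equation}\label{eq:flux}
 f(y)u(y)+\BB(f,w)=\sum_xf(x)\sigma(x)e(x),
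\end{equation}
where
\[
 \BB(f,g)=\frac12\sum_{x,z}K(x,z)\sigma(x)\sigma(z)
 \bigl(f(x)-f(z)\bigr)\bigl(g(x)-g(z)\bigr).
\]
The choice $f=1$ and \eqref{eq:e} give the lower bound in \eqref{eq:goal}.

For the upper bound, apply Lemma~\ref{lem:cutoff} twice with center $y$. Let
$\zeta$ be a cutoff at scale $4r$ adapted to $n$, and let $\eta$ be a cutoff
at scale $r$ adapted to $\sigma$. Completing the square on each edge gives
\[
 \BB(\zeta w,\zeta w)=\BB(\zeta^2w,w)
 +\frac12\sum_{x,z}K(x,z)n(x)n(z)\bigl(\zeta(x)-\zeta(z)\bigr)^2 .
\]
By \eqref{eq:flux} with $f=\zeta^2w\ge0$, the first term on the right is at
most $\sum\zeta^2ne\lesssim a\,n(B)$. The second is
$\lesssim r^{-\alpha}n(B)^2$. Since $n(B)\lesssim r^\alpha a$, we obtain
\begin{equation}\label{eq:cacc}
 \BB(\zeta w,\zeta w)\lesssim r^\alpha a^2 .
\end{equation}

Now take $f=\eta$ in \eqref{eq:flux}. We have $\eta(y)=1$, and the
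right-hand side is $\lesssim a\,\sigma(B)$. It remains to bound
$|\BB(\eta,w)|$. On $B(y,4r)$ we have $w=\zeta w$. By the Cauchy--Schwarz
inequality, the choice of $\eta$ and \eqref{eq:cacc}, the pairs inside this
ball contribute at most a multiple of
\[
 \bigl(r^{-\alpha}\sigma(B)^2\bigr)^{1/2}\bigl(r^\alpha a^2\bigr)^{1/2}
 =a\,\sigma(B).
\]
Any other pair with $\eta(x)\ne\eta(z)$ has one point in $B(y,2r)$ and one
outside $B(y,4r)$, so $K(x,z)\lesssim r^{-\alpha}$. Moreover,
\[
 \sigma(x)\sigma(z)|w(x)-w(z)|\le n(x)\sigma(z)+\sigma(x)n(z).
\]
These pairs contribute $\lesssim r^{-\alpha}n(B)\sigma(B)\lesssim a\,\sigma(B)$.
This proves \eqref{eq:goal}.
\end{proof}

\section{Exponent three}\label{sec:three}

In this section \eqref{eq:rho} is not assumed. The obstruction at $\alpha=3$
comes from the logarithm in the next lemma.

\begin{lemma}\label{lem:line}
For $N\ge4$ and $f:\{0,\ldots,N\}\to\R$,
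\[
 \sum_{0\le i<j\le N}\frac{(f(i)-f(j))^2}{(j-i)^3}
 \ge\frac{\log N}{16N}\bigl(f(N)-f(0)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Normalize $f(0)=0$ and $f(N)=1$, and suppose that the sum $S$ on the left is
less than $(\log N)/(16N)$. Using only the terms with $j-i=1$, we get
$|f(i)-f(j)|^2\le\sqrt N\,S\le1/16$ whenever $|i-j|\le\sqrt N$. Let
$1\le\ell\le\sqrt N$. Along each of the $\ell$ residue classes modulo
$\ell$, the function $f$ then increases by at least $1/2$ in at most
$N/\ell$ steps. The pairs with $j-i=\ell$ thus contribute at least
$\ell\cdot\ell^{-3}\cdot\ell/(4N)=1/(4N\ell)$. Summing over $\ell$ gives
$S\ge(\log N)/(8N)$, a contradiction.
\end{proof}

\subsection{Necessity of the metric condition}

For a finitely supported charge $m$ and distinct $x,y$ in its support, let
\begin{gather*}
 \BB_m(\phi)=\frac12\sum_{z,z'}G(z,z')m(z)m(z')\bigl(\phi(z)-\phi(z')\bigr)^2,\\
 R_m(x,y)=\sup_{\BB_m(\phi)>0}\frac{(\phi(x)-\phi(y))^2}{\BB_m(\phi)} .
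\end{gather*}
Thus $R_m$ is the effective resistance of the network $\BB_m$.

\begin{lemma}\label{lem:resistance}
Condition \textup{(c)} implies $m(X)^2R_m(x,y)G(x,y)\ge1/(8C_*)$.
\end{lemma}

\begin{proof}
Write $M=m(X)$ and $R=R_m(x,y)$. The product $M^2R$ is unchanged when $m$ is
multiplied by a constant, so we may arrange that $MR=1/4$. Let $h=1+Gm$ and
$W=m/h$. On the support of $m$, the form $\NN(\phi)=\sum m\phi^2+\BB_m(\phi)$
is positive definite and has matrix $m(W^{-1}-G)m$. Since
$(W^{-1}-G)^{-1}=W+WG_WW$, the function $v=\NN^{-1}\delta_x$ is positive, and
\[
 v(y)=\frac{G_W(x,y)}{h(x)h(y)}\le C_*G(x,y).
\]
By the maximum principle, $v\le v(x)$. Pairing $\NN v=\delta_x$ with $1$
gives $\sum mv=1$, so $v(x)\ge1/M$. Pairing with $v$ gives
$\BB_m(v)\le v(x)$. Consequently,
\[
 \bigl(v(x)-v(y)\bigr)^2\le Rv(x)\le MRv(x)^2=\tfrac14v(x)^2 .
\]
Hence $v(y)\ge1/(2M)=1/(8M^2R)$.
\end{proof}

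\begin{proposition}\label{prop:converse}
Condition \textup{(c)} implies condition \textup{(a)}.
\end{proposition}

The second step below is a version of Laakso's observation that a metric
space which is not a snowflake contains approximate line segments; see
\cite{TW}. We include the argument that we need.

\begin{proof}
Implicit constants depend only on $C_*$. A chain is a finite sequence
$x_0,\ldots,x_n$ of distinct vertices, with $n\ge1$.

\smallskip
\emph{Step 1: exponent three.} Given a chain, put
$\ell_i=G(x_{i-1},x_i)^{-1/3}$ for $1\le i\le n$, and $\Lambda=\sum\ell_i$.
Let $m(x_i)=\ell_i+\ell_{i+1}$, where $\ell_0=\ell_{n+1}=0$. Then
$m(X)=2\Lambda$, and the edge from $x_{i-1}$ to $x_i$ has conductance at
least $1/\ell_i$. Hence $R_m(x_0,x_n)\le\Lambda$, and
Lemma~\ref{lem:resistance} gives $\Lambda\gtrsim G(x_0,x_n)^{-1/3}$. The
infimum of $\Lambda$ over the chains from $x$ to $y$ therefore defines a
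metric $\varrho_0$ with
\begin{equation}\label{eq:rho0}
 G(x,y)\asymp\varrho_0(x,y)^{-3},\qquad x\ne y .
\end{equation}

\smallskip
\emph{Step 2: an exponent below three.} For $p>1$, define the $p$-ratio of a
chain to be
\[
 \varrho_0(x_0,x_n)^{-p}\sum_{i=1}^n\varrho_0(x_{i-1},x_i)^p .
\]
Suppose that for some $p>1$ these ratios are bounded away from zero. Then
the infimum of $\sum_i\varrho_0(x_{i-1},x_i)^p$ over chains defines a metric
comparable to $\varrho_0^p$, and (a) holds with $\alpha=3/p$.

Suppose instead that there is no such $p$. Fix $N\ge4$, choose $p>1$ with
$N^{-1/p}\le2/N$, and take a chain with $p$-ratio at most $N^{-p}$. Among
its subchains of consecutive vertices, select one of least $p$-ratio. Call
it $x_0,\ldots,x_n$, and call its ratio $\lambda$. Put
\[
 H=\varrho_0(x_0,x_n),\qquad
 t_i=\frac1{\lambda H^p}\sum_{l\le i}\varrho_0(x_{l-1},x_l)^p .
\]
Then $t_0=0$ and $t_n=1$. Every step has length at most
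$\lambda^{1/p}H\le H/N$, and minimality gives
$\varrho_0(x_i,x_l)\le H|t_i-t_l|^{1/p}$.

For $0\le j\le N$, let $y_j$ be the first $x_i$ with $t_i\ge j/N$. Then
$y_0=x_0$ and $y_N=x_n$. If $y_j\ne y_{j-1}$, both $y_{j-1}$ and the
predecessor of $y_j$ have parameters in $[(j-1)/N,j/N)$. In all cases,
therefore, $\varrho_0(y_{j-1},y_j)\le3H/N$. By \eqref{eq:rho0},
\[
 G(y_i,y_j)\gtrsim\frac{N^3}{|i-j|^3}\,G(y_0,y_N)
 \qquad\text{whenever }y_i\ne y_j .
\]
Take $m=\sum_{j=0}^N\delta_{y_j}$. Lemma~\ref{lem:line}, applied to
$f(j)=\phi(y_j)$, gives
\[
 m(X)^2R_m(y_0,y_N)G(y_0,y_N)\lesssim\frac1{\log N}.
\]
For large $N$ this contradicts Lemma~\ref{lem:resistance}.
\end{proof}

\subsection{Failure of the integral test}

\begin{proposition}\label{prop:failure}
Let $\gamma_0,\gamma_1,\ldots$ be distinct vertices. Assume that either
\begin{enumerate}
\item[(i)] $G(\gamma_i,\gamma_j)\asymp|i-j|^{-3}$ for $i\ne j$, or
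\item[(ii)] $G(\gamma_i,\gamma_{i+1})\gtrsim1$ and
$G(\gamma_0,\gamma_i)\lesssim i^{-\alpha}$ for some $\alpha>3$.
\end{enumerate}
Then there is a nonzero charge $m$ on $\{\gamma_1,\gamma_2,\ldots\}$ such
that $h=Gm$ satisfies \eqref{eq:test-general} with $o=\gamma_0$, but $m/h$
is not critical.
\end{proposition}

\begin{proof}
In case (i), take $m(\gamma_i)=(i\log i)^{1/2}$ for $i\ge1$. Splitting the
sum \eqref{eq:ht} at $i=t^{-1/3}$ gives $h_t(o)^2\lesssim t\log(1/t)$ for
small $t$. Hence \eqref{eq:test-general} holds. On the block
$2^k\le i\le2^{k+1}$ we have $m(\gamma_i)^2\gtrsim k2^k$. Different blocks
share no edge, so Lemma~\ref{lem:line} and the Cauchy--Schwarz inequality
give
\[
 \NN(\phi)\gtrsim\sum_{k\ge2}k^2
 \bigl(\phi(\gamma_{2^k})-\phi(\gamma_{2^{k+1}})\bigr)^2
 \gtrsim\phi(\gamma_4)^2
\]
for finitely supported $\phi$.

In case (ii), take $m(\gamma_i)=i^{(\alpha-2)/2}$. Now $h_t(o)^2\lesssim t$,
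and \eqref{eq:test-general} holds again. Since $\alpha-2>1$,
\[
 \NN(\phi)\gtrsim\sum_{i\ge4}i^{\alpha-2}
 \bigl(\phi(\gamma_i)-\phi(\gamma_{i+1})\bigr)^2\gtrsim\phi(\gamma_4)^2 .
\]

In both cases, Lemma~\ref{lem:var} with $k=\delta_{\gamma_4}$ shows that
$G_W(\gamma_4,\gamma_4)<\infty$ for $W=m/h$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
If $c=1$, then $h_t\ge1$. Thus (b) implies (c), and (c) implies (a) by
Proposition~\ref{prop:converse}.

Assume (a). Use the notation of Section~\ref{sec:radial} with $o=x$ and
$r=\rho(x,y)$. By \eqref{eq:rho}, \eqref{eq:a1} and the monotonicity of
$h_t$ in $t$, the integral in \eqref{eq:green} is comparable to $I(r)$. We
must therefore prove
\begin{equation}\label{eq:final}
 G_W(x,y)\asymp h(x)h(y)I(r).
\end{equation}
By Corollary~\ref{cor:test}, the two sides are infinite together. Assume
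that they are finite.

The function $g=G_W(\cdot,x)$ is the potential of the charge
\[
 \nu=\sum_{j\ge0}(WG)^j\delta_x=\delta_x+Wg .
\]
Since $x\notin B(y,r)$, we have $Lg=Wg$ on that ball.
Proposition~\ref{prop:local} and \eqref{eq:a2} give
\begin{equation}\label{eq:step1}
 \frac{g(y)}{h(y)}\asymp\frac{a_g(y,r)}{a_h(y,r)}
 \asymp\frac{a_g(x,r)}{a(r)} .
\end{equation}
By symmetry of $G$,
\[
 a_g(x,r)=\langle k_r,\nu\rangle=U(x),\qquad\text{where}\quad
 U=\sum_{j\ge0}(GW)^jk_r=k_r+G(WU).
\]
Put $v=r^{-\alpha}+G(WU)$. We have
$r^{-\alpha}+\langle k_r,WU\rangle=\Theta(r)<\infty$. Hence $v$ is
admissible and $a_v(x,r)=\Theta(r)$. On $B(x,r)$ we have $v=U$, and so
$Lv=Wv$ there. Also $v(x)\asymp U(x)$, because $\rho(x,x)\le2r$. A second
application of Proposition~\ref{prop:local} gives
\begin{equation}\label{eq:step2}
 \frac{U(x)}{h(x)}\asymp\frac{\Theta(r)}{a(r)} .
\end{equation}
By \eqref{eq:step1} and \eqref{eq:step2},
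$G_W(x,y)\asymp h(x)h(y)\Theta(r)/a(r)^2$. Proposition~\ref{prop:radial} now
yields \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
The ground state of a critical weight is admissible by
Lemma~\ref{lem:riesz}. By \eqref{eq:a1}, condition \eqref{eq:test-general}
says that $I\equiv\infty$. The first assertion thus follows from
Corollary~\ref{cor:test}.

For the second, we use known consequences of the theorems of Gromov and
Trofimov and of Gaussian heat kernel bounds; see \cite{HS} and
\cite[Sections~5 and~14]{Woess}. A transient vertex-transitive graph either
has polynomial growth of integer degree $D\ge3$, in which case
$G\asymp(1+\operatorname{dist})^{2-D}$, or grows faster than every
polynomial, in which case $G\lesssim(1+\operatorname{dist})^{-4}$. For
$D=3,4$, condition (a) holds. In every other case,
Proposition~\ref{prop:failure} applies to a geodesic ray starting at $o$.
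\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take $\rho(x,y)=1+|x-y|$ and $o=0$. For $h=Gm$, condition \eqref{eq:test}
says that $I\equiv\infty$. By Lemma~\ref{lem:riesz} and
Corollary~\ref{cor:test}, every critical weight has the stated form, for any
$\alpha$. For $\alpha<3$, the same corollary gives the converse. The ground
state $h$ is unique up to a factor, and hence so is $m=Lh$. Since
$\sum Wh^2=\langle m,Gm\rangle$, optimality is equivalent to
\eqref{eq:energy}.

Let $\alpha\ge3$. Proposition~\ref{prop:failure}, with $\gamma_i=ie_1$,
provides a charge $m$ that satisfies \eqref{eq:test} and whose weight is not
critical. Define
\[
 m'=\sum_{k\ge0}m(\{2^k\le|z|<2^{k+1}\})\,\delta_{2^ke_1}.
\]
It also satisfies \eqref{eq:test}. If a cutoff at scale $R$ takes different
values at two points of the support of $m'$, these points satisfy
$\rho(x,y)\ge R/2$. The left-hand side of \eqref{eq:C} for $m'$ is therefore
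$\lesssim R^{-\alpha}m'(B(0,8R))^2$. By \eqref{eq:a1}, condition
\eqref{eq:C} holds, and Corollary~\ref{cor:test} shows that $m'/Gm'$ is
critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Keep the same $\rho$ and $o$, and allow constants to depend on $d$ and $s$.
For $r\ge2$, let $\pi_r$ be the uniform probability on $B(0,r)$. Since
$\alpha<d$, we have $G\pi_r\lesssim k_r$. Also $G(x,\cdot)\gtrsim k_r$ for
$x\in B(0,r)$. Thus every admissible $u$ satisfies
\begin{equation}\label{eq:means}
 a_u(0,r)\asymp\min_{B(0,r)}u\asymp\langle\pi_r,u\rangle .
\end{equation}
By concavity, $h=\sqrt f$ is superharmonic. Both $f$ and $h=c+Gm$ are
admissible by Lemma~\ref{lem:riesz}. Applying \eqref{eq:means} to each, we
obtain
\begin{equation}\label{eq:square}
 a(r)^2\asymp\min_{B(0,r)}f\asymp\langle\pi_r,h^2\rangle\asymp a_f(0,r).
\end{equation}
In particular, \eqref{eq:test-f} is equivalent to $I\equiv\infty$.

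We check \eqref{eq:C} for the piecewise linear cutoff at scale $R\ge1$. It
satisfies $(\eta(x)-\eta(y))^2\le(|x-y|/R)^{2s}$. For distinct
$x,y\in B(0,8R)$, the points $z$ with $|z-x|\le|x-y|$ lie in $B(0,24R)$.
Summing over them gives
\[
 \sum_{z\in B(0,24R)}G(x,z)G(z,y)\gtrsim|x-y|^{d-2\alpha}
 \asymp|x-y|^{2s}G(x,y).
\]
The left-hand side of \eqref{eq:C} is therefore at most a multiple of
\[
 R^{-2s}\sum_{z\in B(0,24R)}h(z)^2\lesssim R^\alpha a(R)^2,
\]
by \eqref{eq:square}. Corollary~\ref{cor:test} shows that $W=m/h$ is
critical if and only if \eqref{eq:test-f} holds.

Finally, suppose that $W$ is critical but not optimal. Then $c=0$ and
$\langle m,Gm\rangle<\infty$. For a finite set $F$, let $m_F$ be the part of
$m$ outside $F$. The Cauchy--Schwarz inequality for $G$ gives
\[
 a(r)\asymp\langle\pi_r,Gm\rangle
 \lesssim r^{-\alpha}m(F)+r^{-\alpha/2}\langle m_F,Gm_F\rangle^{1/2}.
\]
Letting $r\to\infty$ and then enlarging $F$, we see that
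$r^\alpha a(r)^2\to0$. This contradicts \eqref{eq:square}, because
$r^\alpha a_f(0,r)$ is positive and nondecreasing.
\end{proof}

\begin{remark}[Further problems]
For $d-2s\ge3$, Theorem~\ref{thm:class} shows that a description of all
critical weights must use more than the masses of the charge on dyadic
shells. We do not know such a description. The transition found here is
distinct from the one between dimensions eight and nine for the fixed weight
$|x|^{-2}$, and our results do not determine the sharp constant in dimension
nine asked for in \cite{Alpay}.
\end{remark}

\end{document}
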